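\documentclass[leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rank}{\mathbf{r}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\WL}{\operatorname{WL}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\slope}{\operatorname{sl}}
\newcommand{\zero}{\operatorname{div}}

\begin{document}

\title{A short proof of the weight formula for Weierstrass gap sequences on tropical curves}
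\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amini and Kawaguchi determined the gap sequence at an isolated Weierstrass point of a divisor on a tropical curve, and the total weight when the Weierstrass locus is finite. We prove their theorem from the definitions, using only two operations: replacing points of an edge by their barycenter, and taking the minimum of two rational functions. We also shorten the proof of their classification of canonical gap sequences in genus at most four.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $D$ be a divisor of degree $d$ and Baker--Norine rank $\rank(D)=r\geq 0$ on a tropical curve $\Gamma$ of genus $g$ (our conventions are in Section~\ref{sec:prelim}). Fix $p\in\Gamma$. As $k$ runs from $0$ to $d+1$, the rank of $D-k(p)$ descends from $r$ to $-1$ in steps of at most one. The $r+1$ positive integers $k$ with
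\[
\rank(D-k(p))<\rank(D-(k-1)(p)),
\]
listed in increasing order, form the \emph{$D$-gap sequence} $\underline{n}_D(p)=(n_1,\ldots,n_{r+1})$. The \emph{weight} of $p$ is $\wt_D(p):=\sum_i(n_i-i)$. It is nonzero exactly on the \emph{$D$-Weierstrass locus}
\[
\WL(D):=\{p\in\Gamma \mid \rank(D-(r+1)(p))\geq 0\}.
\]
We write $D_p$ for the $p$-reduced divisor linearly equivalent to $D$. Its coefficient $D_p(p)$ is the largest coefficient at $p$ of an effective divisor linearly equivalent to $D$.

Our main purpose is to give a short and self-contained proof of the following theorem.

\begin{Theorem}[Amini--Kawaguchi {\cite[Theorem~1.1]{AK}}]
\label{thm:main}
If $p$ is an isolated point of $\WL(D)$, then
\begin{equation}
\label{eqn:gaps}
\underline{n}_D(p)=(1,\,2,\,\ldots,\,r,\,D_p(p)+1),
\qquad\text{and so}\qquad
\wt_D(p)=D_p(p)-r.
\end{equation}
If $\WL(D)$ is finite, then
\begin{equation}
\label{eqn:total}
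\sum_{p\in\WL(D)}\wt_D(p)=rg-r+d.
\end{equation}
\end{Theorem}

The hypothesis $g\geq 2$ made in \cite{AK} will not be needed.

The difficulty lies in \eqref{eqn:total}, which concerns a question of Baker \cite[Remark~4.14]{Baker}. Richman \cite[Theorem~A]{Ric} counted the Weierstrass points of a generic divisor class. For an arbitrary class, \eqref{eqn:total} is deduced in \cite{AK} from a theorem of Amini--Gierczak--Richman \cite[Theorem~1.5]{AGR}. That theorem rests on a study of the sets of slopes attained by the functions in the linear series of $D$, and on a weight for closed subsets of $\Gamma$ defined through the minimum slopes.

We replace this input by a finite argument on a single edge. Suppose that an edge with endpoints $u,v$ has no Weierstrass point and no point of $\Supp(D)$ in its interior. The definition of the rank provides, for $0\leq j\leq r$, a rational function $h_j$ with
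\[
D+\zero(h_j)\geq (r-j)(u)+j(v).
\]
Taking barycenters shows that each $h_j$ is affine on the edge. Taking minima shows that the slopes of $h_0,\ldots,h_r$ increase strictly, and that any two differ by at most $r$. So the first and the last differ by exactly $r$, and summing over the edges gives \eqref{eqn:total}. The proof needs no minimum slopes, no continuity or compactness statement, and no Riemann--Roch formula. Reduced divisors appear only because they appear in the statement.

Several ingredients come from earlier work. The relation between the slopes at the two ends of an edge (Proposition~\ref{prop:edge}), and its summation over the graph, are in substance those of \cite{AGR}; our contribution is the proof of that relation. Divisors with multiplicities $r-j$ and $j$ at two marked points were used on chains of loops by Jensen--Payne \cite{JP}. Our argument for \eqref{eqn:gaps} is essentially that of \cite{AK}, where the barycenter occurs in the form $(r+1)(q)\sim r(p)+(q')$.

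\medskip
We also simplify the proof of the classification theorem of \cite{AK}. Let $K$ denote the canonical divisor, and let $\mathcal{G}(g)$ be the set of all sequences $\underline{n}_K(p)$ that occur on tropical curves of genus $g$. Let $\mathcal{N}(g)$ be the set of integer sequences $1\leq n_1<\cdots<n_g\leq 2g-1$ whose complement in $\ZZ_{>0}$ is closed under addition.

\begin{Theorem}[Amini--Kawaguchi {\cite[Theorem~1.9]{AK}}]
\label{thm:class}
We have
\begin{align*}
\mathcal{G}(2)&=\{(1,2),\,(1,3)\},\\
\mathcal{G}(3)&=\{(1,2,3),\,(1,2,4),\,(1,2,5),\,(1,3,5)\},\\
\mathcal{G}(4)&=\{(1,2,3,4),\,(1,2,3,5),\,(1,2,3,6),\,(1,2,3,7),\\
&\qquad (1,2,4,5),\,(1,2,4,6),\,(1,2,4,7),\,(1,2,5,6),\,(1,3,5,7)\}.
\end{align*}
Moreover, $\mathcal{N}(g)=\mathcal{G}(g)$ for $g=2,3$, and $\mathcal{N}(4)=\mathcal{G}(4)\smallsetminus\{(1,2,4,6),\,(1,2,5,6)\}$.
\end{Theorem}

In \cite{AK}, sequences are excluded by means of Coppens's theorem on equality in Clifford's inequality and the Kawaguchi--Yamaki rank formula for hyperelliptic graphs. The remaining ones are realized by separate computations on several graphs. Here Riemann--Roch suffices for the exclusions, and every sequence is realized by one rule for attaching a circle. This rule is a special case of Pflueger's displacement of Weierstrass partitions \cite[\S3]{Pfl}, and we include a proof. Borz\`i \cite[\S5]{Bo} noted the link between those partitions and gap sequences, and realized $(1,2,4,6)$ on a finite graph.

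\subsection*{Organization of this paper}
Section~\ref{sec:prelim} fixes notation and describes the two operations. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Theorem~\ref{thm:class} is proved, independently, in Section~\ref{sec:class}. Section~\ref{sec:q} contains a question.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Divisors on tropical curves}
We follow the notation of \cite{AK}; see \cite{BJ} for background. A \emph{tropical curve} $\Gamma$ is a compact connected metric graph that is not a point. If $G$ is a loopless model of $\Gamma$, then $|E(G)|-|V(G)|=g-1$. A \emph{segment} is a closed edge of some loopless model, and its \emph{interior} is the segment without its two endpoints.

A \emph{rational function} is a continuous piecewise affine function $f\colon\Gamma\to\RR$ with integer slopes. The coefficient of its divisor at $p$ is
\begin{equation}
\label{eqn:div}
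\zero(f)(p):=-\sum_{\nu\in T_p\Gamma}\slope_{p,\nu}(f),
\end{equation}
where $\slope_{p,\nu}(f)$ is the slope of $f$ along the outgoing direction $\nu$. We put
\[
D^f:=D+\zero(f),\qquad
\Rat(D):=\{f\mid D^f\geq 0\},\qquad
|D|:=\{D^f\mid f\in\Rat(D)\}.
\]
Adding a constant to $f$ does not change $D^f$. The rank is defined by declaring $\rank(D)+1$ to be the least degree of an effective divisor $F$ with $|D-F|=\emptyset$.

When $|D|\neq\emptyset$, the reduced divisor $D_p$ is a member of $|D|$ whose coefficient at $p$ is as large as possible (see \cite[\S5.1]{BJ}). We use nothing else about it, so the reader may take $D_p$ to be any such member. In particular, $D_p\geq r(p)$.

\subsection{Barycenters and minima}
The next two lemmas are standard; for the second, compare \cite{HMY}.

\begin{Lemma}
\label{lem:bary}
Let $x_1,\ldots,x_k$ be points of a segment $e=[0,\ell]$, and let $b=(x_1+\cdots+x_k)/k$. Then $(x_1)+\cdots+(x_k)\sim k(b)$.
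\end{Lemma}

\begin{proof}
The function $t\mapsto k\min(t,b)-\sum_i\min(t,x_i)$ vanishes at $0$ and at $\ell$. Its extension by zero to $\Gamma$ has divisor $k(b)-\sum_i(x_i)$.
\end{proof}

\begin{Lemma}
\label{lem:min}
Let $f,h\in\Rat(D)$. Then $\min(f,h)\in\Rat(D)$, and $D^{\min(f,h)}(p)\geq D^f(p)$ at every point $p$ with $f(p)\leq h(p)$.
\end{Lemma}

\begin{proof}
We have $\min(f,h)\leq f$, with equality at such a point $p$. So each outgoing slope of $\min(f,h)$ at $p$ is at most that of $f$, and \eqref{eqn:div} gives the inequality. At all other points the same holds with $h$ in place of $f$. Hence $D^{\min(f,h)}\geq 0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

We call a segment \emph{ordinary} if its interior is disjoint from $\WL(D)\cup\Supp(D)$.

\subsection{Slopes on an ordinary segment}

\begin{Lemma}
\label{lem:chips}
Let $x_0,\ldots,x_r$ be points of an ordinary segment that are not all equal to one and the same endpoint. Then $|D-(x_0)-\cdots-(x_r)|=\emptyset$.
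\end{Lemma}

\begin{proof}
Their barycenter $b$ is an interior point, so $|D-(r+1)(b)|=\emptyset$. Apply Lemma~\ref{lem:bary}.
\end{proof}

\begin{Proposition}
\label{prop:edge}
Let $e$ be an ordinary segment with endpoints $u,v$, and let $f_u,f_v$ be rational functions with $D^{f_u}\geq r(u)$ and $D^{f_v}\geq r(v)$. Then $f_u$ and $f_v$ are affine on $e$, and
\[
\sigma_e(f_v)-\sigma_e(f_u)=r,
\]
where $\sigma_e$ denotes the slope on $e$ in the direction from $u$ to $v$.
\end{Proposition}

\begin{proof}
Suppose that a rational function $h$ satisfies
\begin{equation}
\label{eqn:type}
D^h\geq (r-j)(u)+j(v)
\end{equation}
for some $0\leq j\leq r$. By Lemma~\ref{lem:chips}, $D^h$ vanishes on the interior of $e$. So does $D$, and therefore $h$ is affine on $e$. This applies to $f_u$ and $f_v$.

Add a constant to $f_v$ so that it agrees with $f_u$ at the midpoint of $e$. The effective divisor $D^{\min(f_u,f_v)}$ has coefficient $|\sigma_e(f_v)-\sigma_e(f_u)|$ there. The midpoint is not in $\WL(D)$, so
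\begin{equation}
\label{eqn:upper}
|\sigma_e(f_v)-\sigma_e(f_u)|\leq r.
\end{equation}
This settles the case $r=0$.

Let $r\geq 1$. Since $\rank(D)=r$, we can choose $h_j$ satisfying \eqref{eqn:type} for each $0\leq j\leq r$, with $h_0=f_u$ and $h_r=f_v$. Add constants so that all $h_j$ vanish at $u$. If $\sigma_e(h_{j+1})\leq\sigma_e(h_j)$ for some $j<r$, then $h_{j+1}(v)\leq h_j(v)$. Lemma~\ref{lem:min}, applied to $h_j$ at $u$ and to $h_{j+1}$ at $v$, then gives
\[
D^{\min(h_j,h_{j+1})}\geq (r-j)(u)+(j+1)(v).
\]
The right side has degree $r+1$ and involves both endpoints, contrary to Lemma~\ref{lem:chips}. Thus the integers $\sigma_e(h_0),\ldots,\sigma_e(h_r)$ increase strictly, and $\sigma_e(f_v)-\sigma_e(f_u)\geq r$. With \eqref{eqn:upper}, this gives the equality.
\end{proof}

\subsection{Gap sequences and total weight}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ be an endpoint of an ordinary segment; every isolated point of $\WL(D)$ is one. For $q$ in the interior of the segment, Lemma~\ref{lem:chips} gives $|D-r(p)-(q)|=\emptyset$. Hence $\rank(D-r(p))\leq 0$, so the rank drops at each of the first $r$ steps, and $1,\ldots,r$ are gaps. The last gap is the least $k$ with $|D-k(p)|=\emptyset$, which is $D_p(p)+1$. This proves \eqref{eqn:gaps} for every such $p$.

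Now let $\WL(D)$ be finite, and take a loopless model $G$ whose vertex set contains $\WL(D)\cup\Supp(D)$. All its edges are ordinary, so \eqref{eqn:gaps} holds at every vertex. Orient the edges arbitrarily, and write $D_v=D^{f_v}$ for each vertex $v$. On an edge $e$ from $u$ to $v$, the outgoing slope of $f_u$ at $u$ is $\sigma_e(f_u)$, and that of $f_v$ at $v$ is $-\sigma_e(f_v)$. By \eqref{eqn:div} and Proposition~\ref{prop:edge},
\[
\sum_{v\in V(G)}D_v(v)
=d+\sum_{e\colon u\to v}\bigl(\sigma_e(f_v)-\sigma_e(f_u)\bigr)
=d+r\,|E(G)|.
\]
Vertices outside $\WL(D)$ have weight zero, and so
\[
\sum_{p\in\WL(D)}\wt_D(p)
=\sum_{v\in V(G)}\bigl(D_v(v)-r\bigr)
=d+r\bigl(|E(G)|-|V(G)|\bigr)
=d+r(g-1).\qedhere
\]
\end{proof}

\begin{Example}
Let $\Gamma=\RR/\ZZ$ and $D=d\,(0)$ with $d\geq 2$. Then $r=d-1$, the locus $\WL(D)$ consists of the $d$-torsion points, and $e=[0,1/d]$ is ordinary. For $h_j$ one can take the function with slopes $j$, $0$, $-1$ on $[0,1/d]$, $[1/d,1-j/d]$, $[1-j/d,1]$. The slopes on $e$ are $0,1,\ldots,r$.
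\end{Example}

\section{Proof of Theorem~\ref{thm:class}}
\label{sec:class}

In this section $g\geq 1$, and gaps are taken with respect to $K=\sum_x(\val(x)-2)(x)$. We use the Riemann--Roch formula \cite{BN,GK,MZ}: every divisor $F$ on $\Gamma$ satisfies
\[
\rank(F)-\rank(K-F)=\deg(F)+1-g.
\]
Fix $p\in\Gamma$, and put $\rho(k):=\rank(k(p))$ for $k\in\ZZ$. Then $\rho(0)=0$ and $\rho(k)-\rho(k-1)\in\{0,1\}$. By Riemann--Roch, there are $g$ gaps at $p$, all in $[1,2g-1]$, and $k\geq 1$ is a gap if and only if $\rho(k)=\rho(k-1)$. Therefore
\begin{equation}
\label{eqn:count}
\#\{i\mid n_i\leq k\}=k-\rho(k)\qquad (k\geq 0).
\end{equation}

\subsection{Exclusion of sequences}
\label{subsec:excl}
The definition of the rank gives $\rho(a+b)\geq\rho(a)+\rho(b)$ for $a,b\geq 0$. If $1$ were not a gap, there would thus be no gaps at all, so $n_1=1$. If $2$ is not a gap, then $\rho(k+2)>\rho(k)$ for all $k\geq 0$. No two gaps are then consecutive, which forces $\underline{n}_K(p)=(1,3,\ldots,2g-1)$. Every other gap sequence begins with $1,2$.

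For $g=2,3$, this leaves the sequences listed in the theorem. For $g=4$, it leaves the nine listed sequences, together with $(1,2,5,7)$ and $(1,2,6,7)$. In these two cases $\rho(2)=0$ and $\rho(4)=2$ by \eqref{eqn:count}. But $n_4=7$ implies $|K-6(p)|\neq\emptyset$, that is, $K\sim 6(p)$. Riemann--Roch then gives $\rho(4)=\rho(2)+1$, a contradiction.

\subsection{Attaching a circle}
Let $\Gamma'$ be obtained by gluing the circle $C=\RR/\ZZ$ to $\Gamma$, with $0$ identified with $p$. Let $p'\in C$ be an element of order $m\in\{2,3,\ldots,\infty\}$. By convention, $\infty$ divides no positive integer.

\begin{Lemma}[cf.\ {\cite[\S3]{Pfl}}]
\label{lem:circle}
If the gap sequence of $p$ on $\Gamma$ is $(n_1,\ldots,n_g)$, then that of $p'$ on $\Gamma'$ is $(1,n'_1,\ldots,n'_g)$, where
\[
n'_i=
\begin{cases}
n_i+2 & \text{if $n_i+1$ is divisible by $m$ and is not a gap at $p$ on $\Gamma$},\\
n_i+1 & \text{otherwise}.
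\end{cases}
\]
\end{Lemma}

\begin{proof}
Fix $k\geq 1$, and let $\rho'(k)$ be the rank of $k(p')$ on $\Gamma'$. For an effective divisor $F$ of degree $j$ on $C$, let $s(F)$ be the largest integer $s$ with $|k(p')-F-s(p)|\neq\emptyset$ on $C$. A divisor class on $C$ is determined by its degree and its sum in $\RR/\ZZ$. Hence $s(F)=k-j$ if the sum of $F$ is $kp'$, and $s(F)=k-j-1$ otherwise.

A rational function on $\Gamma'$ is a pair of rational functions on $\Gamma$ and $C$ that agree at $p$, and its divisor is the sum of their divisors. So, for an effective divisor $E$ on $\Gamma$, the system $|k(p')-F-E|$ on $\Gamma'$ is nonempty if and only if the system $|s(F)(p)-E|$ on $\Gamma$ is nonempty. It follows that
\[
\rho'(k)=\min_F\bigl\{\deg(F)+\rho(s(F))\bigr\}.
\]
The minimum over the $F$ of a given degree $j\geq 1$ is $j+\rho(k-j-1)$, which is nondecreasing in $j$. Thus $\rho'(k)=\min\{\rho(s(0)),\,1+\rho(k-2)\}$, where $s(0)=k$ if $m\mid k$, and $s(0)=k-1$ otherwise.

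In other words, $\rho'(k)=\rho(k-1)+\varepsilon_k$, where $\varepsilon_k=1$ if $m\mid k$ and $\rho(k-2)=\rho(k-1)<\rho(k)$, and $\varepsilon_k=0$ otherwise. When $m\mid k$, the last condition says that $k-1$ is a gap at $p$ and $k$ is not. By \eqref{eqn:count}, the number of gaps at $p'$ that are at most $k$ is
\[
k-\rho'(k)=1+\#\{i\mid n_i\leq k-1\}-\varepsilon_k.
\]
This is also the number of terms of $(1,n'_1,\ldots,n'_g)$ that are at most $k$.
\end{proof}

\subsection{Realization of sequences}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Section~\ref{subsec:excl}, only the listed sequences can occur. A point of a circle has gap sequence $(1)$. Starting from it, Lemma~\ref{lem:circle} produces all of them, as in the following table (entries that are not needed are left blank).
\[
\begin{array}{c|ccccc}
\underline{n}_K(p) & m=\infty & m=2 & m=3 & m=4 & m=6\\ \hline
(1)     & (1,2)     & (1,3)     &           &           & \\ \hline
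(1,2)   & (1,2,3)   &           &           &           & \\
(1,3)   & (1,2,4)   & (1,3,5)   &           & (1,2,5)   & \\ \hline
(1,2,3) & (1,2,3,4) &           &           &           & \\
(1,2,4) & (1,2,3,5) &           & (1,2,4,5) &           & \\
(1,2,5) & (1,2,3,6) &           &           &           & (1,2,3,7)\\
(1,3,5) & (1,2,4,6) & (1,3,5,7) &           & (1,2,5,6) & (1,2,4,7)
\end{array}
\]

Finally, $(1,3,\ldots,2g-1)$ belongs to $\mathcal{N}(g)$, and every other element of $\mathcal{N}(g)$ begins with $1,2$. For $g\leq 4$, the complement of a sequence beginning with $1,2$ can fail to be closed under addition only through $3+3=6$ or $3+4=7$. This happens exactly for $(1,2,4,6)$, $(1,2,5,6)$, $(1,2,5,7)$ and $(1,2,6,7)$, which gives the assertions about $\mathcal{N}(g)$.
\end{proof}

\section{Questions}
\label{sec:q}

The proof of Theorem~\ref{thm:class} shows that, for $g\leq 4$, each canonical gap sequence occurs at a point on the last circle of a chain of circles.

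\begin{Question}
For which $g$ is every element of $\mathcal{G}(g)$ obtained from the sequence $(1)$ by $g-1$ applications of the rule in Lemma~\ref{lem:circle}?
\end{Question}

\begin{thebibliography}{HMY12}

\bibitem[AGR23]{AGR}
O.~Amini, L.~Gierczak, and H.~Richman,
\emph{Tropical Weierstrass points and Weierstrass weights},
arXiv:2303.07729.

\bibitem[AK26]{AK}
O.~Amini and S.~Kawaguchi,
\emph{Weierstrass gap sequences and their weights on tropical curves},
arXiv preprint, March 2026.

\bibitem[Bak08]{Baker}
M.~Baker,
\emph{Specialization of linear systems from curves to graphs},
Algebra Number Theory \textbf{2} (2008), 613--653.

\bibitem[BJ16]{BJ}
M.~Baker and D.~Jensen,
\emph{Degeneration of linear series from the tropical point of view and applications},
in: Nonarchimedean and Tropical Geometry, Simons Symposia, Springer, 2016, 365--433.

\bibitem[BN07]{BN}
M.~Baker and S.~Norine,
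\emph{Riemann--Roch and Abel--Jacobi theory on a finite graph},
Adv. Math. \textbf{215} (2007), 766--788.

\bibitem[Bor21]{Bo}
A.~Borz\`i,
\emph{Weierstrass sets on finite graphs},
arXiv:2104.07121.

\bibitem[GK08]{GK}
A.~Gathmann and M.~Kerber,
\emph{A Riemann--Roch theorem in tropical geometry},
Math. Z. \textbf{259} (2008), 217--230.

\bibitem[HMY12]{HMY}
C.~Haase, G.~Musiker, and J.~Yu,
\emph{Linear systems on tropical curves},
Math. Z. \textbf{270} (2012), 1111--1140.

\bibitem[JP14]{JP}
D.~Jensen and S.~Payne,
\emph{Tropical independence I: Shapes of divisors and a proof of the Gieseker--Petri theorem},
Algebra Number Theory \textbf{8} (2014), 2043--2066.

\bibitem[MZ08]{MZ}
G.~Mikhalkin and I.~Zharkov,
\emph{Tropical curves, their Jacobians and theta functions},
in: Curves and Abelian Varieties, Contemp. Math. \textbf{465}, Amer. Math. Soc., 2008, 203--230.

\bibitem[Pfl17]{Pfl}
N.~Pflueger,
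\emph{Special divisors on marked chains of cycles},
J. Combin. Theory Ser. A \textbf{150} (2017), 182--207.

\bibitem[Ric18]{Ric}
D.~H.~Richman,
\emph{The distribution of Weierstrass points on a tropical curve},
arXiv:1809.07920.

\end{thebibliography}

\end{document}
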